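\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\he}{\hookrightarrow_h}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Acylindrical actions on quasi-trees via angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balasubramanya proved that every acylindrically hyperbolic group has a non-elementary acylindrical action on a Cayley graph which is a quasi-tree. We give a short proof that starts from the definition of acylindrical hyperbolicity. We cone off the translates of an axis, and then join two vertices whenever no geodesic between them makes a large angle at a cone vertex. One lemma about triangles shows both that the new graph is bi-Lipschitz to a spanning tree and that the action on it is acylindrical. The same argument proves the stronger version of the theorem for hyperbolically embedded subgroups, with no countability assumption.
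\end{abstract}

\section{Introduction}

Let a group $G$ act by isometries on a metric space. The action is \emph{acylindrical} if to each $\e>0$ one can assign $R$ and $N$ so that, whenever $d(x,y)\ge R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\e$. An action on a hyperbolic space is \emph{non-elementary} if its limit set has more than two points. Groups with an action on a geodesic hyperbolic space that has both properties are called \emph{acylindrically hyperbolic}; see \cite{DGO,Osin} for examples and background.

A \emph{quasi-tree} is a connected graph quasi-isometric to a tree. The purpose of this paper is to give a simple proof of the following theorem of Balasubramanya \cite{Bal}.

\begin{thm}\label{main}
If $G$ is acylindrically hyperbolic, then $G$ acts coboundedly, acylindrically and non-elementarily on a quasi-tree. The quasi-tree can be taken to be a Cayley graph of $G$.
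\end{thm}

The original proof starts with a hyperbolically embedded subgroup. Such a subgroup is supplied by Dahmani, Guirardel and Osin \cite{DGO}, whose argument relies on the projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF}. The proof then builds another projection complex, makes the action acylindrical by a construction of Osin \cite{Osin}, and checks that the result is still a quasi-tree.

The simplest earlier proof we know is that of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. They introduce strong projection axioms and use them to order the vertices lying between two given ones. They then control projections along arbitrary paths in order to apply Manning's bottleneck criterion \cite{Man}, and prove acylindricity by counting. Finally they verify the axioms for the cosets of a hyperbolically embedded subgroup. To start from an action on a hyperbolic space, their approach needs either the theorem from \cite{DGO} just mentioned, or a perturbation of the projections by forcing sequences \cite[Section 4]{BBFS}.

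Our proof uses no projection axioms, perturbation, bottleneck criterion or acylindrification, and it does not assume the existence of a hyperbolically embedded subgroup. The idea is to work in a coned-off graph. There, a cone vertex at which one geodesic turns sharply lies on every geodesic with the same endpoints. Such vertices are therefore ordered from the outset, and their properties follow by cutting and pasting geodesics. The main property (Lemma \ref{triangle}) gives the tree and the acylindricity in one paragraph each. Apart from basic facts about hyperbolic spaces, the only result we quote is that coning off quasi-convex sets preserves hyperbolicity.

Several ingredients are borrowed. Our graph is a concrete form of projection complex, and our generating set is modelled on the one in \cite[Theorem 5.4]{Osin}. Lemma \ref{triangle} is a version of \cite[Lemma 3.9]{HO} and \cite[Lemma 3.6]{BBFS}, and the count in Lemma \ref{acyl} adapts \cite[Theorem 3.9]{BBFS}. The spanning tree is the one Nairne \cite{Nai} found in projection complexes, building on \cite{BBFS}. The use of angles goes back to Bowditch \cite{Bow} and Dahmani \cite{Dah}, and Definition \ref{cone} is close to the description of hyperbolically embedded subgroups by Mart\'inez-Pedroza and Rashid \cite{MPR}. Our contribution is to derive the theorem directly from the behaviour of angles, without the theory that surrounds these ingredients in earlier proofs.

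In \cite{Bal}, Theorem \ref{main} is deduced from a stronger statement about countable hyperbolically embedded subgroups. We prove that statement too, without countability (Theorem \ref{relative}). In particular, we obtain the following.

\begin{cor}
Let $H\le K\le G$ be groups. If $H$ is hyperbolically embedded in $G$, then it is hyperbolically embedded in $K$.
\end{cor}

\section{Preliminaries}

Graphs are connected and carry the path metric. We write $A^{+r}$ for the closed $r$-neighborhood of a set $A$. For a hyperbolic graph, $\delta$ denotes a positive integer such that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on one of the other two sides. We freely use the stability of quasi-geodesics \cite[Chapter III.H]{BH}, and the fact that equivariant quasi-isometries preserve hyperbolicity, acylindricity and non-elementarity.

\subsection{Hyperbolically embedded subgroups}

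Let $H_1,\dots,H_n$ be subgroups of $G$, put $\cH=H_1\sqcup\dots\sqcup H_n$, and let $X\subset G$ generate $G$ together with these subgroups. A path in the Cayley graph $\Gamma(G,X\sqcup\cH)$ is \emph{$i$-admissible} if it uses no edge of the complete subgraph $\Gamma(H_i,H_i)$. For $h\in H_i$, let $\widehat d_i(1,h)\in[0,\infty]$ be the least length of an $i$-admissible path from $1$ to $h$.

\begin{defn}[\cite{DGO}]
We write $\{H_1,\dots,H_n\}\he(G,X)$, and call the collection \emph{hyperbolically embedded}, if $\Gamma(G,X\sqcup\cH)$ is hyperbolic and the set $\{h\in H_i\mid \widehat d_i(1,h)\le r\}$ is finite for all $i$ and all $r<\infty$.
\end{defn}

\subsection{Angles}

Let $c$ be a vertex of a hyperbolic graph. For neighbors $u,v$ of $c$, let $d_c(u,v)\in[0,\infty]$ be the least length of a path from $u$ to $v$ that avoids $c$. For a vertex $x\ne c$, let $\pi_c(x)$ be the set of neighbors of $c$ lying on geodesics from $c$ to $x$. The \emph{angle} at $c$ between vertices $x,y\neq c$ is
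$$
\angle_c(x,y)=\sup\{d_c(u,v)\mid u\in\pi_c(x),\ v\in\pi_c(y)\}.
$$
It is symmetric, satisfies the triangle inequality, and agrees with $d_c$ on the neighbors of $c$. The next lemma is well known \cite{Dah,CD}. Put $\theta=8\delta+2$.

\begin{lem}\label{angle}
If some geodesic $\gamma$ from $x$ to $y$, possibly of length zero, avoids $c$, then $\angle_c(x,y)\le\theta$.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be geodesics from $c$ to $x,y$, with second vertices $u,v$. We can join $u$ to a vertex $u'\in\beta\cup\gamma$ by a path of length at most $2\delta$ avoiding $c$. Indeed, if $d(c,x)\le\delta+1$, follow $\alpha$ to $x$. Otherwise follow $\alpha$ to distance $\delta+1$ from $c$, and cross to $\beta\cup\gamma$ in at most $\delta$ steps. Join $v$ to a vertex $v'\in\alpha\cup\gamma$ in the same way. Both $u'$ and $v'$ are within $2\delta+1$ of $c$.

If $u'\in\beta$, then continuing along $\beta$ to $v$ gives $d_c(u,v)\le4\delta$. The case $v'\in\alpha$ is symmetric. Otherwise $u'$ and $v'$ bound a subpath of $\gamma$ of length at most $4\delta+2$, and $d_c(u,v)\le8\delta+2$.
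\end{proof}

\subsection{Axes and coning off}

An isometry $g$ is \emph{loxodromic} if $i\mapsto g^io$ is a quasi-geodesic for some point $o$. Every non-elementary acylindrical action on a hyperbolic space has a loxodromic element \cite[Theorem 1.1]{Osin}. The following lemma is also standard (see \cite{BF} and \cite[Section 6]{DGO}); we include a proof.

\begin{lem}\label{axis}
Let $G$ act acylindrically on a hyperbolic graph $S$, let $g$ be loxodromic, and let $o$ be a vertex. Let $H$ be the stabilizer of the unordered pair of endpoints of $L=\langle g\rangle o$ in $\partial S$. Then:
\begin{itemize}
\item[(a)] $\langle g\rangle$ has finite index in $H$.
\item[(b)] For every $r$ there is $D(r)$ such that $\diam\big((Ho)^{+r}\cap(fHo)^{+r}\big)\le D(r)$ for all $f\in G\setminus H$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $s$, and consider the sets
$$
F(s,M)=\{f\in G\mid d(o,fo)\le s \text{ and } fg^io\in L^{+s}\text{ for all }|i|\le M\}.
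$$
If $f\in F(s,M)$, then $fg^Mo$ is $s$-close to one of the finitely many points $p\in L$ with $d(o,p)\le d(o,g^Mo)+2s$. If $f$ and $f'$ give the same $p$, then $f^{-1}f'$ moves $o$ and $g^Mo$ by at most $2s$. By acylindricity, $F(s,M)$ is finite for large $M$. These sets decrease as $M$ grows, so from some $M=M(s)$ on they all equal one finite set $F(s)$. Every $f\in F(s)$ maps $L$ into $L^{+s}$, so $F(s)\subset H$.

(a) By stability of quasi-geodesics, there is $s$ such that $hL\subset L^{+s}$ for all $h\in H$. Hence $H=\langle g\rangle F(s)$.

(b) Since $Ho$ is at finite Hausdorff distance from $L$, it suffices to bound $\diam(L^{+r}\cap fL)$ for each $r$, uniformly in $f\notin H$. Suppose that $fg^ao$ and $fg^bo$ lie in $L^{+r}$. By stability and slimness of quadrilaterals, there is $t$ independent of $f,a,b$ such that $fg^io\in L^{+t}$ for $a\le i\le b$. If $b-a\ge2M(t)$, then $g^jfg^{a+M(t)}\in F(t)\subset H$ for a suitable $j$, so $f\in H$. Thus $b-a<2M(t)$ when $f\notin H$.
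\end{proof}

A set $A$ is \emph{$\sigma$-quasi-convex} if all geodesics with endpoints in $A$ lie in $A^{+\sigma}$.

\begin{prop}[{\cite[Proposition 2.6]{KR}}]\label{coneoff}
Let $\{A_j\}$ be a family of $\sigma$-quasi-convex sets of vertices in a hyperbolic graph. The graph obtained by adding an edge between any two vertices that lie in a common $A_j$ is hyperbolic.
\end{prop}

Adding instead one new vertex for each $j$, adjacent to all vertices of $A_j$, gives a quasi-isometric graph. That graph is therefore hyperbolic too.

\section{Proof of the main result}

Along with Theorem \ref{main} we prove the following. For countable $H_i$ it is \cite[Theorem 3.1]{Bal}.

\begin{thm}\label{relative}
Suppose that $\{H_1,\dots,H_n\}\he(G,Z)$, and that a subgroup $K\le G$ contains every $H_i$. Then some $Y\subset K$ has all of the following properties.
\begin{itemize}
\item[(a)] $\{H_1,\dots,H_n\}\he(K,Y)$.
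\item[(b)] $\Gamma(K,Y\sqcup\cH)$ is a quasi-tree.
\item[(c)] $K$ acts acylindrically on $\Gamma(K,Y\sqcup\cH)$.
\item[(d)] $Z\cap K\subset Y$.
\end{itemize}
\end{thm}

\subsection{Outline of the proof}

Both theorems are instances of one statement about coned-off graphs.

\begin{defn}\label{cone}
Let a group $K$ act on a hyperbolic graph $\Sigma$. A \emph{cone system} consists of vertices $o,c_1,\dots,c_n$ in pairwise distinct $K$-orbits such that, with $H_i=\Stab_K(c_i)$,
\begin{itemize}
\item[(C1)] the set of neighbors of $c_i$ is $H_io$;
\item[(C2)] the set $\{h\in H_i\mid d_{c_i}(o,ho)\le r\}$ is finite for all $i$ and all $r<\infty$.
\end{itemize}
We call the elements of $\cC=Kc_1\cup\dots\cup Kc_n$ \emph{cone vertices}.
\end{defn}

\begin{prop}\label{key}
Given a cone system, there is a quasi-tree $\Delta$ with the same vertices as $\Sigma$ such that the following hold.
\begin{itemize}
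\item[(a)] $K$ acts coboundedly and acylindrically on $\Delta$.
\item[(b)] If $n=1$ and $H_1$ is an infinite proper subgroup of $K$, this action is non-elementary.
\item[(c)] There is $Y\subset K$, containing every $k$ with $d_\Sigma(o,ko)\le1$, such that $\{H_1,\dots,H_n\}\he(K,Y)$ and $k\mapsto ko$ is a quasi-isometry from $\Gamma(K,Y\sqcup\cH)$ to $\Delta$.
\end{itemize}
\end{prop}

\noindent\textbf{Step 1.} We prove the proposition in Sections \ref{sec:tree}--\ref{sec:gen}. Part (c) is needed only for the statements about Cayley graphs.

\smallskip
\noindent\textbf{Step 2.} In Section \ref{sec:appl} we exhibit a cone system in the setting of each theorem.

\subsection{The quasi-tree}\label{sec:tree}

Fix a cone system. Throughout Step 1, geodesics and angles are taken in $\Sigma$. For vertices $x,y$, put
$$
B(x,y)=\{c\in\cC\setminus\{x,y\}\mid\angle_c(x,y)>2\theta\}.
$$
This set is symmetric in $x$ and $y$, and depends $K$-equivariantly on them.

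\begin{lem}\label{between}
Let $x,y,z,w$ be vertices.
\begin{itemize}
\item[(a)] If $p$ is a geodesic from $x$ to $z$ and $q$ is a geodesic from $z$ to $y$, then $B(x,y)\subset p\cup q$. In particular, $B(x,y)$ lies on every geodesic from $x$ to $y$. We order it by distance from $x$.
\item[(b)] If $w$ lies on a geodesic from $x$ to $y$, then $B(x,w)\cup B(w,y)\subset B(x,y)$.
\item[(c)] If $w\in B(x,y)$, then $B(x,w)$ consists of the elements of $B(x,y)$ before $w$, and $B(w,y)$ consists of those after $w$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $c\notin p\cup q$, then $\angle_c(x,y)\le\angle_c(x,z)+\angle_c(z,y)\le2\theta$ by Lemma \ref{angle}. For the second assertion take $z=y$.

(b) By (a), a vertex $c\in B(x,w)$ lies on the given geodesic strictly between $x$ and $w$. So every geodesic from $c$ to $w$ extends to a geodesic from $c$ to $y$. Hence $\pi_c(w)\subset\pi_c(y)$ and $c\in B(x,y)$. The other inclusion is symmetric.

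(c) By (a) and (b), the elements of $B(x,w)$ belong to $B(x,y)$ and come before $w$. Conversely, let $c\in B(x,y)$ come before $w$. Every geodesic from $c$ to $y$ is the end of a geodesic from $x$ to $y$, so it passes through $w$ by (a). Hence $\pi_c(y)\subset\pi_c(w)$ and $c\in B(x,w)$. The second assertion is symmetric.
\end{proof}

\begin{lem}\label{triangle}
For any vertices $x,y,z$, all but at most two elements of $B(x,y)$ belong to $B(x,z)\cup B(z,y)$.
\end{lem}

\begin{proof}
List $B(x,y)$ in order as $b_1,\dots,b_m$, and put $b_0=x$, $b_{m+1}=y$. Choose $p$ and $q$ as in Lemma \ref{between}(a). Let $j\le m$ be the largest index with $b_j\in p$. Then $b_{j+1}\in q$. By Lemma \ref{between}(c) and (b),
\begin{align*}
\{b_1,\dots,b_{j-1}\}&=B(x,b_j)\subset B(x,z),\\
\{b_{j+2},\dots,b_m\}&=B(b_{j+1},y)\subset B(z,y).\qedhere
\end{align*}
\end{proof}

Define $\Delta$ to be the graph on the vertices of $\Sigma$ in which distinct $x,y$ are adjacent when $B(x,y)=\emptyset$. The group $K$ acts on $\Delta$, and vertices adjacent in $\Sigma$ are adjacent in $\Delta$. For $x\neq y$, Lemma \ref{between}(c) shows that $x,b_1,\dots,b_m,y$ is a path in $\Delta$. By Lemma \ref{triangle}, moving $y$ along an edge of $\Delta$ increases $|B(x,y)|$ by at most $2$. Therefore
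\begin{equation}\label{dist}
d_\Delta(x,y)-1\le|B(x,y)|\le2\,d_\Delta(x,y).
\end{equation}

\begin{lem}\label{tree}
The graph $\Delta$ is a quasi-tree, and $K$ acts coboundedly on it.
\end{lem}

\begin{proof}
Define the \emph{parent} of a vertex $x\ne o$ to be the last element of $B(o,x)$, or $o$ if this set is empty. By Lemma \ref{between}(c), taking parents repeatedly runs backwards through $B(o,x)$ and ends at $o$. So the edges from vertices to their parents form a spanning tree $T$ of $\Delta$, in which the path from $o$ to $x$ has vertex set $P(x)=\{o\}\cup B(o,x)\cup\{x\}$. If $x$ and $y$ are adjacent in $\Delta$, then Lemma \ref{triangle} gives $|B(o,x)\setminus B(o,y)|\le2$, and likewise with $x$ and $y$ exchanged. Hence
$$
d_T(x,y)=|P(x)\setminus P(y)|+|P(y)\setminus P(x)|\le6.
$$
It follows that $d_\Delta\le d_T\le6\,d_\Delta$ on all pairs of vertices. The action is cobounded because all parents lie in $\{o\}\cup\cC$, which meets only finitely many orbits.
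\end{proof}

\subsection{The action on the quasi-tree}

Let $N(r)$ be the largest cardinality, over $i$, of the sets in (C2).

\begin{lem}\label{stab}
Let $c$ be a cone vertex.
\begin{itemize}
\item[(a)] If $u,v$ are neighbors of $c$ in $\Sigma$, then at most $N(r)$ elements $h\in\Stab_K(c)$ satisfy $d_c(u,hv)\le r$.
\item[(b)] If $c'\ne c$, then at most $N(\theta)$ elements of $K$ fix both $c$ and $c'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume that $c=c_i$, $u=ao$ and $v=bo$, with $a,b\in H_i$. The inequality then reads $d_c(o,a^{-1}hbo)\le r$.

(b) Fix $u\in\pi_c(c')$. If $h$ fixes $c$ and $c'$, then $hu\in\pi_c(c')$. So $d_c(u,hu)\le\angle_c(c',c')\le\theta$ by Lemma \ref{angle}, and (a) applies.
\end{proof}

\begin{lem}\label{acyl}
The action of $K$ on $\Delta$ is acylindrical.
\end{lem}

\begin{proof}
It suffices to consider vertices and integers $\e\ge1$. Put $m=4\e+4$ and $\ell=6\e+8$, and let $d_\Delta(x,y)\ge m+3$. By \eqref{dist}, the ordered set $B(x,y)=\{b_1,b_2,\dots\}$ has at least $m+2$ elements. Suppose that $k\in K$ moves $x$ and $y$ by at most $\e$ in $\Delta$. Then $B(x,kx)$ and $B(y,ky)$ have at most $2\e$ elements each. Applying Lemma \ref{triangle} twice, we see that all but at most $m$ elements of $B(kx,ky)$ lie in $B(x,y)$. So at least two of $kb_1,\dots,kb_{m+2}$ lie in $B(x,y)$. If $kb_i=b_j$ with $i\le m+2$, then Lemmas \ref{between}(c) and \ref{triangle} give
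$$
j-1=|B(x,kb_i)|\le|B(x,kx)|+|B(kx,kb_i)|+2\le2\e+(i-1)+2,
$$
so $j\le\ell$. Thus $k$ maps an ordered pair of distinct vertices among the first $\ell$ elements of $B(x,y)$ to another such pair. There are at most $\ell^4$ choices for the two pairs. By Lemma \ref{stab}(b), there are at most $\ell^4N(\theta)$ possibilities for $k$.
\end{proof}

\begin{lem}\label{nonel}
If $n=1$ and $H_1$ is infinite and proper in $K$, then the action of $K$ on $\Delta$ is non-elementary.
\end{lem}

\begin{proof}
Let $c\in\cC$. Since $H_1\ne K$, there is another cone vertex $c''$. Let $c'$ be the first element of $B(c,c'')$, or $c''$ if this set is empty. Then $c'\in\cC\setminus\{c\}$ and $B(c,c')=\emptyset$. By Lemma \ref{stab}(a), all but finitely many $h$ in the infinite group $\Stab_K(c)$ satisfy $\angle_c(o,hc')>2\theta$. For these $h$ we have $c\in B(o,hc')$ and $B(c,hc')=\emptyset$, so $c$ is the parent of $hc'$. By Lemma \ref{stab}(b), we obtain infinitely many distinct vertices $hc'$ in this way.

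Thus each cone vertex is the parent of infinitely many cone vertices. Hence $\partial T$ is infinite, and so is $\partial\Delta$. The limit set of a cobounded action is the whole boundary.
\end{proof}

This proves parts (a) and (b) of Proposition \ref{key}.

\subsection{Choosing a relative generating set}\label{sec:gen}

We prove part (c) for the symmetric set
$$
Y=\{k\in K\mid B(o,ko)=\emptyset\}.
$$
By Lemma \ref{between}(a), it contains every $k$ with $d_\Sigma(o,ko)\le1$.

\begin{lem}\label{cayley}
The set $Y\sqcup\cH$ generates $K$, and $k\mapsto ko$ is a quasi-isometry from $\Gamma(K,Y\sqcup\cH)$ to $\Delta$.
\end{lem}

\begin{proof}
An element of $Y$ moves $o$ by at most $1$ in $\Delta$, and an element of $H_i$ moves it by at most $2$. Since the action is cobounded, it remains by \eqref{dist} to write each $k\in K$ as a product of $2m+1$ letters of $Y\sqcup\cH$, where $m=|B(o,ko)|$.

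Take a geodesic $\gamma$ from $o$ to $ko$, and list $B(o,ko)$ in order as $b_1,\dots,b_m$. By (C1), the vertices of $\gamma$ just before and just after $b_j$ can be written as $u_jo$ and $v_jo$, where $u_j,v_j\in K$ and $u_j^{-1}v_j$ lies in some $H_i$. These are not cone vertices. Put $v_0=1$ and $u_{m+1}=k$. For $0\le j\le m$, the subpath of $\gamma$ from $v_jo$ to $u_{j+1}o$ contains no element of $B(o,ko)$. So $B(v_jo,u_{j+1}o)=\emptyset$ by Lemma \ref{between}(a) and (b), that is, $v_j^{-1}u_{j+1}\in Y$. The required product is
\[
k=(v_0^{-1}u_1)(u_1^{-1}v_1)(v_1^{-1}u_2)\cdots(u_m^{-1}v_m)(v_m^{-1}u_{m+1}).\qedhere
\]
\end{proof}

\begin{lem}
We have $\{H_1,\dots,H_n\}\he(K,Y)$.
\end{lem}

\begin{proof}
The graph $\Gamma(K,Y\sqcup\cH)$ is hyperbolic by Lemmas \ref{tree} and \ref{cayley}. Let $k,k'$ be the endpoints of an edge of this graph that is not in $\Gamma(H_i,H_i)$. We claim that $\angle_{c_i}(ko,k'o)\le2\theta$. If the label is in $Y$, this holds because $B(ko,k'o)=\emptyset$. If the label is in $H_j$, then $ko$ and $k'o$ are both adjacent in $\Sigma$ to $kc_j$. Moreover $kc_j\ne c_i$, since otherwise $j=i$ and $k\in H_i$. Lemma \ref{angle}, applied to these two edges of $\Sigma$, proves the claim.

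Summing along an $i$-admissible path from $1$ to $h\in H_i$, we get
$$
d_{c_i}(o,ho)=\angle_{c_i}(o,ho)\le2\theta\,\widehat d_i(1,h).
$$
Now (C2) gives the required finiteness.
\end{proof}

The proof of Proposition \ref{key} is complete.

\subsection{Applications of Proposition \ref{key}}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ act acylindrically and non-elementarily on a hyperbolic space $S$. We may assume that $S$ is a graph: take its points as vertices, and join those at distance at most $1$. Choose a loxodromic element $g$ and a vertex $o$, and let $H$ be as in Lemma \ref{axis}. The orbit $Ho$ is at finite Hausdorff distance from a quasi-geodesic line, so it is $\sigma$-quasi-convex for some $\sigma$ and has two limit points. In particular, $H$ is infinite and $H\ne G$.

Form $\Sigma$ from $S$ by adding a vertex for each coset $fH$ and joining it to every vertex of $fHo$. This graph is hyperbolic by Proposition \ref{coneoff}. Let $c$ be the vertex corresponding to $H$. Its stabilizer is $H$, and (C1) holds by construction.

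The check of (C2) is a standard polygon argument (compare \cite{Bow,Hull}). Suppose that $h\in H$ and $0<d_c(o,ho)\le r$. Then there are vertices $o=x_0,\dots,x_m=ho$ of $S$, with $1\le m\le r$, such that each pair $x_j,x_{j+1}$ is adjacent in $S$ or lies in $fHo$ for some $f\notin H$. We now work in $S$, with its hyperbolicity constant $\delta$. Choose geodesics $p_j$ from $x_j$ to $x_{j+1}$, and a geodesic $\gamma$ from $o$ to $ho$. Every vertex of $\gamma$ is within $r\delta$ of some $p_j$. We have $\gamma\subset(Ho)^{+\sigma}$, while each $p_j$ is an edge or lies in $(fHo)^{+\sigma}$ with $f\notin H$. By Lemma \ref{axis}(b), the vertices of $\gamma$ within $r\delta$ of a given $p_j$ form a set of diameter at most
$$
D'=\max\{2r\delta+1,\ D(r\delta+\sigma)\}.
$$
Hence $d_S(o,ho)\le r(D'+1)$. Since $g$ is loxodromic and $\langle g\rangle$ has finite index in $H$, only finitely many $h\in H$ satisfy this inequality. This proves (C2).

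By Proposition \ref{key}(a) and (b), $G$ acts coboundedly, acylindrically and non-elementarily on the quasi-tree $\Delta$. By part (c), $\Delta$ can be replaced by the Cayley graph $\Gamma(G,Y\cup H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Let $\Sigma$ have vertex set $G\sqcup G/H_1\sqcup\dots\sqcup G/H_n$, with each $g\in G$ joined to $gz$ for all $z\in Z$ and to $gH_i$ for all $i$. This graph is quasi-isometric to $\Gamma(G,Z\sqcup\cH)$, and so it is hyperbolic. The group $K$ acts on it by left multiplication. Put $o=1$, and let $c_i$ be the vertex $H_i\in G/H_i$. These vertices lie in distinct orbits. Since $H_i\le K$, we have $\Stab_K(c_i)=H_i$, and (C1) holds.

Consider a path in $\Sigma$ from $1$ to $h\in H_i$ that avoids $c_i$. Replacing each passage through a vertex of $G/H_j$ by an edge labelled by an element of $H_j$ gives an $i$-admissible path in $\Gamma(G,Z\sqcup\cH)$ that is no longer. Thus $\widehat d_i(1,h)\le d_{c_i}(1,h)$, where $\widehat d_i$ is computed in $\Gamma(G,Z\sqcup\cH)$, and (C2) follows.

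Let $Y$ be given by Proposition \ref{key}(c). Then (a) holds, and (b) and (c) follow from the equivariant quasi-isometry with $\Delta$. Finally, $d_\Sigma(1,z)\le1$ for every $z\in Z\cap K$, which gives (d).
\end{proof}

\end{document}
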